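\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vis}{\operatorname{vis}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\leg}{\operatorname{leg}}

\title{A Sharp Count of Shadows in Simple Polygons,\\
and VC-Dimension Six Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ targets in a simple polygon, the \emph{shadow} of a point is the
set of targets that it does not see. We prove that the maximum number of
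distinct shadows of size $k$ is exactly $(2k-1)n$ for all $n\ge 32k^3$. The
condition $n>3k$ suffices if $k\le2$, or if some point sees every target.
In the latter case the shadows of size two form a graph that embeds in the
torus. From the seven-vertex triangulation of the torus we deduce that,
among any seven targets, some nonempty set of at most three is not a
shadow. The number three cannot be lowered. This strengthens the theorem of
Aiger and Har-Peled that the maximum visibility VC-dimension of a simple
polygon is six. It also answers their question of whether that theorem has
a short proof without computer-checked cases.
\end{abstract}

\section{Introduction}

Stand in a simple polygon $P$ that contains a set $S$ of $n$ targets, and
list the targets that are out of sight. How many different lists of length
$k$ can you produce by moving around? Here two points \emph{see} each other
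if the closed segment joining them lies in $P$. The list made at a point
$w$ is its \emph{shadow} $\sh(w)$, and $w$ is a \emph{witness} of that
shadow. We write $f_k(P,S)$ for the number of distinct shadows of size $k$.
The set $S$ is \emph{shattered} if all its subsets are shadows, and the
visibility VC-dimension of $P$ is the largest size of a shattered set.

\paragraph{Known bounds and our results.}
Kalai and Matou\v{s}ek~\cite{KM97} showed that this dimension is bounded.
Valtr~\cite{Val98} placed its maximum between $6$ and $23$, and Gilbers and
Klein~\cite{GK14} replaced $23$ by $14$. Gibson, Krohn, and
Wang~\cite{GKW15} obtained the value $6$ for visibility between boundary
points. Aiger and Har-Peled~\cite{AH26} recently proved that the value is
$6$ in general, by refuting $74$ Boolean formulas with a computer. They
asked for a short geometric proof that avoids these refutations.

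In our notation, their theorem says that $f_k<\binom7k$ for some $k$ when
$n=7$. We determine how large $f_k$ can be for $n$ targets.

\begin{theorem}\label{thm:count}
Let $k\ge1$ and $n>3k$, and let $S$ be a set of $n$ targets in a simple
polygon $P$. Then
\[
   f_k(P,S)\le(2k-1)n
\]
under any one of the following conditions:
\textup{(a)} some point of $P$ sees all of $S$;
\textup{(b)} $k\le2$;
\textup{(c)} $n\ge32k^3$.
For every $n>3k$ there is a configuration that satisfies \textup{(a)} and
has $f_j=(2j-1)n$ for all $1\le j\le k$.
\end{theorem}

For eight targets this gives $f_2\le24<\binom82$, so shattering already
fails on pairs. Seven targets are the borderline case, since
$3\cdot7=\binom72$. A study of equality shows where shattering fails there.

\begin{theorem}\label{thm:seven}
Among any seven targets in a simple polygon, some set of one, two, or three
targets is not a shadow. There are seven targets in a simple polygon for
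which every set of at most two targets is a shadow.
\end{theorem}

The proofs use neither a computer nor any earlier bound on the
VC-dimension.

\paragraph{From crossing sightlines to ordered set systems.}
Several of our tools have well-known ancestors. That crossing sightlines
force further ones underlies the order claim for terrains~\cite{BKM07} and
the study of ordered visibility graphs~\cite{DKMW21}. Those results concern
boundary points, which come with an order. Our main geometric step supplies
such an order for interior points. The resulting set systems are periodic
versions of the ABA-free hypergraphs of Keszegh and
P\'alv\"olgyi~\cite{KP19}. We count them by following a sequence of
permutations, in the manner of the bound of Alon and Gy\H{o}ri~\cite{AG86}
on small semispaces.

\subsection{Targets on a circle}\label{sec:circle}

We begin with the extremal example. The targets form a regular polygon, and
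each witness looks at them from a small recess in a surrounding wall.

\begin{proposition}\label{prop:lower}
For $n>3k$ there are $n$ targets in a simple polygon, all seen from one
point, with $f_j\ge(2j-1)n$ for every $1\le j\le k$.
\end{proposition}

\begin{proof}
Measure angles in units of $2\pi/n$, and put the targets at the integer
angles on the unit circle. For $\rho>1$ and $0\le a\le k$, put
\[
   g_a=\frac{n}{2\pi}\arccos\frac{\cos(\pi a/n)}{\rho}-\frac a2 .
\]
Let $w$ be the point with radius $\rho$ and angle $x$. One line through $w$
cuts the arc $(x+g_a,\,x+g_a+a)$ off the unit circle, and another cuts off
$(x-g_b-b,\,x-g_b)$. For integers $a,b$ with $a+b\le k$ and generic $x$,
these arcs contain $a$ and $b$ targets. The wedge at $w$ between the two
lines contains exactly the other targets.

Differentiation gives $-\frac12\le dg_a/da\le0$. Each $g_a$ increases
strictly with $\rho$, and $2g_1$ ranges over $(0,n/2-1)$. Fix a generic
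$\rho$ with $k/2<2g_1<k$. For $a,b\ge1$ with $a+b\le k$, the \emph{near
arc} $(x-g_b,\,x+g_a)$ then has a nonintegral length $D$ with
\[
   1<2g_1-(k-2)/2\le D\le2g_1<k .
\]
As $x$ varies, the targets on this arc form every run of $\lfloor D\rfloor$
consecutive targets and every run of $\lceil D\rceil$ consecutive targets.
This makes $2n$ runs. The wedge omits the $a$ targets after the run and the
$b$ targets before it. The targets in the wedge thus form a near run of
length between $1$ and $k$ and a far run of length at least $n-2k>k$. Hence
the omitted set determines the near run and $(a,b)$. We obtain $2n(j-1)$
distinct omitted sets of size $j$. Taking $(a,b)=(j,0)$ adds the $n$ sets
of $j$ consecutive targets.

Choose one wedge for each of these sets, with distinct apices. Take a
convex polygon that has the apices among its vertices and the unit disk in
its interior. At each apex, take a tiny corner triangle and delete its two
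parts outside the wedge. If the triangles are small enough, none meets a
segment from a target to another apex. Each apex then sees exactly the
targets in its wedge, and the origin sees all targets.
\end{proof}

\subsection{Overview of the proof}

In the example, each shadow has a left part and a right part, and both
advance as the witness moves around the wall. We show that this structure
is forced.

\paragraph{Step 1. Two centers order the points.}
Suppose that a point $o$ sees all targets. Helly's theorem gives a point
$c$ that sees all witnesses of small shadows. We project witnesses to the
boundary away from $o$, and targets away from $c$.

\paragraph{Step 2. Each side is monotone.}
A hidden target belongs to the left or right part of a shadow according to
the turns of the shortest path to it. In the boundary order, each part can
trade a target only for a later one.

\paragraph{Step 3. Counting.}
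Apart from $n$ intervals, the shadows of size $k$ are paid for by $(k-1)n$
labels on each side. If $o$ does not exist, we split the witnesses into few
classes and use a separate center for each.

\paragraph{Step 4. The torus.}
Draw left parts along one rim of an annulus and right parts along the
other. Gluing the rims embeds the shadows of size two in a torus. For seven
targets this embeds $K_7$, and a parity argument finds a singleton or a
triple that is not a shadow.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects facts about shortest paths.
Section~\ref{sec:sweeps} carries out Steps~1 and~2, and
Sections~\ref{sec:count} and~\ref{sec:torus} carry out Steps~3 and~4.
Section~\ref{sec:main} assembles the theorems. A reader interested only in
seven targets can skip Section~\ref{sec:count}.

\section{Geodesics and caps}\label{sec:prelim}

\subsection{Left and right shadows}

Write $\gamma(p,q)$ for the \emph{geodesic}, or shortest path in $P$, from
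$p$ to $q$. From now on, a subset of $P$ is called \emph{convex} if it
contains the geodesic between any two of its points. A \emph{chord} is a
segment in $P$ that meets $\partial P$ exactly in its endpoints. We use the
following standard facts; see~\cite{LP84,PSR89}.

Geodesics are unique and polygonal. A polygonal path in $P$ is a geodesic
if and only if each of its turns is at a reflex vertex of $P$ and makes an
angle greater than $\pi$, measured through $P$. Two geodesics have
connected intersection, and every geodesic extends to $\partial P$. A chord
cuts $P$ into two simple polygons, both convex in the above sense. The set
$\vis(p)$ of points seen by $p$ is compact and convex.

We also use \emph{Helly's theorem} in the following form~\cite{MP07}: a
family of compact convex subsets of $P$ has a common point if every three
or fewer of its members do.

\begin{definition}
The \emph{left shadow} $L(w)$ is the set of targets $t$ for which
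$\gamma(w,t)$ has a left turn. The \emph{right shadow} $R(w)$ is defined
likewise. Thus $\sh(w)=L(w)\cup R(w)$. The two parts may overlap.
\end{definition}

Everything we prove for left turns holds for right turns by reflection.

\subsection{General-position reduction}

\begin{lemma}\label{lem:generic}
A simple polygon and a finite list of points in it can be perturbed,
without changing which pairs of the points see each other, so that the
points are distinct and interior, and no three among the points and the
polygon's vertices are collinear.
\end{lemma}

The proof, which follows~\cite{GK14,AH26}, is in
Appendix~\ref{app:generic}. We always apply the lemma to the targets and to
the finite set $\W$ of witnesses under consideration. Auxiliary points
chosen afterwards need not be in general position.

\subsection{Caps and a central point}

A \emph{cap} is a convex subset of $P$ whose complement in $P$ is compact
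and convex.

\begin{lemma}\label{lem:caps}
If $\gamma(p,q)$ turns left at $x$, then there are disjoint caps $A\ni p$
and $B\ni q$ such that every geodesic from $A$ to $B$ turns left at $x$.
\end{lemma}

\begin{proof}
The directed lines through $x$ that have both edges of $\gamma(p,q)$ at $x$
strictly on their left form an open interval. Choose one that avoids the
other vertices of $P$. The two edges of $P$ at $x$ are also on its left.
Follow the line backward and forward from $x$ to the first boundary points
$a$ and $b$. The chords $ax$ and $xb$ cut $P$ into three polygons. Let $C$
be the one on the right of $ab$. Let $A$ and $B$ be those on the left of
$ax$ and of $xb$, with the chords removed.

The complements of $A$ and $B$ are compact and convex. The closure of $A$
is convex and has angles less than $\pi$ at $a$ and $x$, so a geodesic
between points of $A$ cannot touch $ax$. Thus $A$ is a cap, and so is $B$.
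The path $\gamma(p,q)$ reaches $x$ from $A$, leaves into $B$, and meets
$ab$ nowhere else. Hence $p\in A$ and $q\in B$.

Any geodesic from $A$ to $B$ meets both $ax$ and $xb$, and so contains $x$.
It cannot turn on $ab\setminus\{x\}$, so it meets $ab$ only at $x$. It
therefore passes at $x$ from $A$ into $B$, which is a left turn.
\end{proof}

The next lemma is the usual centerpoint argument.

\begin{lemma}\label{lem:center}
Some point $c\in P$ lies in no cap that contains fewer than $n/3$ targets.
Every point $w$ with $|\sh(w)|<n/3$ sees $c$.
\end{lemma}

\begin{proof}
The complements of any three such caps share a target, so Helly's theorem
gives $c$. If $w$ does not see $c$, Lemma~\ref{lem:caps} gives a cap
$B\ni c$ of which $w$ sees no point. Then $|\sh(w)|\ge|B\cap S|\ge n/3$.
\end{proof}

\subsection{Exchanging endpoints}

\begin{lemma}\label{lem:exchange}
Let $w,w'$ be distinct witnesses and $t,u$ distinct targets. If
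$\gamma(w,t)$ and $\gamma(w',u)$ meet and have no left turn, then at least
one of $\gamma(w,u)$ and $\gamma(w',t)$ has no left turn.
\end{lemma}

\begin{proof}
By general position, the two paths either turn at a common vertex $z$ of
$P$, or cross transversally at a point $z$ that is not a vertex.

\emph{A common vertex.} Measure directions at $z$ clockwise through $P$,
starting from an edge of $P$. Let $\phi_v$ be the initial direction of
$\gamma(z,v)$. Both paths turn right at $z$, so $\phi_t-\phi_w>\pi$ and
$\phi_u-\phi_{w'}>\pi$. Adding these shows that $\phi_u-\phi_w>\pi$ or
$\phi_t-\phi_{w'}>\pi$. In the first case, $\gamma(w,z)$ followed by
$\gamma(z,u)$ is a geodesic with only right turns. The second case is
symmetric.

\emph{A crossing.} One of the concatenations $w\to z\to u$ and
$w'\to z\to t$ turns right at $z$, say the first. Suppose that
$\gamma(w,u)$ turns left at $x$. Take $A,B,C,a,b$ as in the proof of
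Lemma~\ref{lem:caps}, using a line that avoids $z$. Neither $\gamma(w,z)$
nor $\gamma(z,u)$ turns left, so $z\notin A\cup B$. Hence $\gamma(z,w)$
leaves $C$ at a point $p\in ax$, and $\gamma(z,u)$ leaves $C$ at a point
$q\in xb$. These are their only points on $ab$.

The two geodesics start in different directions and so share only $z$. Thus
$z\to p\to q\to z$ is a simple closed curve in $C$. It runs clockwise,
because $C$ is on the right of $ab$. At every turn of either geodesic its
interior angle exceeds $\pi$, since otherwise there would be a shortcut. A
simple polygon has at least three angles smaller than $\pi$, and these must
be at $z,p,q$. So $q\to z\to p$ turns right at $z$, and $w\to z\to u$ turns
left there. This is a contradiction.
\end{proof}

\section{The two monotone sweeps}\label{sec:sweeps}

\subsection{Legs and anchors}

\begin{definition}
The pair $(S,\W)$ is \emph{centered} at $(o,c)$ if $o$ sees every target in
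$S$ and $c$ sees every witness in $\W$. In this case, extend each
$\gamma(o,w)$ to a geodesic ending at a boundary point $\hat w$, and each
$\gamma(c,t)$ to one ending at a boundary point $\hat t$. For a witness or
target $v$, we call $\hat v$ its \emph{anchor} and
$\leg(v)=\gamma(v,\hat v)$ its \emph{leg}.
\end{definition}

If the legs of two witnesses meet at $z$, then both witnesses lie on
$\gamma(o,z)$, so one lies on the leg of the other. The same holds for two
targets. Put
\[
   \Gamma(w,t)=\leg(w)\cup\gamma(w,t)\cup\leg(t).
\]
This is a curve in $P$ from $\hat w$ to $\hat t$.

\begin{lemma}\label{lem:disjoint}
In a centered pair, suppose that $u\in L(w)\setminus L(w')$ and
$t\in L(w')\setminus L(w)$. Then $\Gamma(w,t)$ and $\Gamma(w',u)$ are
disjoint.
\end{lemma}

\begin{proof}
There are nine pairs of pieces to check. Take the caps $A\ni w$ and
$B\ni u$ of a left turn of $\gamma(w,u)$. Since $o$ sees $u$, we have
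$o\notin A$. Every $z\in\leg(w)$ has $w\in\gamma(o,z)$, so convexity of
$P\setminus A$ gives $\leg(w)\subseteq A$. Likewise $c\notin B$ and
$\leg(u)\subseteq B$. The paths $\gamma(w',u)$ and $\gamma(w,t)$ have no
left turn, so the first avoids $A$ and the second avoids $B$. Therefore
\[
   \leg(w)\cap\leg(u)=\leg(w)\cap\gamma(w',u)
   =\gamma(w,t)\cap\leg(u)=\emptyset .
\]
Exchanging $(w,t)$ with $(w',u)$ settles three more pairs. In particular,
neither witness lies on the leg of the other, so $\leg(w)$ and $\leg(w')$
are disjoint. So are $\leg(t)$ and $\leg(u)$. Finally, $\gamma(w,t)$ and
$\gamma(w',u)$ are disjoint by Lemma~\ref{lem:exchange}.
\end{proof}

\subsection{Unrolling the boundary}

Order the targets and witnesses of a centered pair cyclically by their
anchors, breaking ties arbitrarily. Identify $S$ with $\Z_n$ in this order.
Give the witnesses distinct nonintegral positions $\theta(w)\in(0,n)$ that
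respect the order. The numbers in $\theta(w)+n\Z$ are the \emph{times} of
$w$. For such a time $\tau$, put
\[
   L_\tau=\{t\in\Z:\ \tau<t<\tau+n,\ \ t\bmod n\in L(w)\},
\]
and define $R_\tau$ in the same way. Then $L_{\tau+n}=L_\tau+n$. We call
$(L_\tau)$ and $(R_\tau)$ the left and right \emph{sweeps}. For sets of
integers, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$.

\begin{proposition}\label{prop:monotone}
For all times $\tau<\sigma$,
\[
   L_\tau\setminus L_\sigma<L_\sigma\setminus L_\tau
   \qquad\text{and}\qquad
   R_\tau\setminus R_\sigma<R_\sigma\setminus R_\tau .
\]
\end{proposition}

\begin{proof}
Suppose that $t<u$, with $u\in L_\tau\setminus L_\sigma$ and
$t\in L_\sigma\setminus L_\tau$. Then $\tau<\sigma<t<u<\tau+n$. Let $w,w'$
be the witnesses with times $\tau,\sigma$. The four points $w,w',t,u$
satisfy the hypothesis of Lemma~\ref{lem:disjoint}, and their anchors occur
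in this cyclic order. But a curve in $P$ from $\hat w$ to $\hat t$ must
then meet every curve in $P$ from $\hat w'$ to $\hat u$. The argument for
$R$ is identical.
\end{proof}

A \emph{gap} of a finite set $X\subset\Z$ is an integer $g\notin X$ with
$\min X<g<\max X$. Proposition~\ref{prop:monotone} implies that the left
sweep is ABA-free:
\begin{equation}\label{eq:aba}
   a<g<b,\quad a,b\in L_\tau,\quad g\in L_\sigma\setminus L_\tau
   \quad\Longrightarrow\quad a\in L_\sigma\ \text{ or }\ b\in L_\sigma .
\end{equation}
The same holds for the right sweep.

\section{Counting shadows}\label{sec:count}

\subsection{Changes and their labels}

Consider the left sweep of a centered pair, and assume that its sets are
not all empty. At each time $\tau$ we order $\Z$ as follows. To compare two
integers, find the latest time $\sigma\le\tau$ at which $L_\sigma$ contains
exactly one of them, and put that one first. If there is no such time, put
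the smaller one first. This is a lexicographic order, hence linear.

The sets $\bigcup_{\tau_0\le\sigma\le\tau}L_\sigma$ are finite initial
segments of unbounded size. So the set $L^j_\tau$ of the first $j$ integers
is defined for every $j\ge0$, and $L_\tau=L_\tau^{|L_\tau|}$. By
Proposition~\ref{prop:monotone}, \emph{an integer that precedes a smaller
one does so at all later times}.

Let $\tau^-$ be the time just before $\tau$. A \emph{change of size $j$} is
a pair $(\tau,j)$ with $L^j_\tau\ne L^j_{\tau^-}$. Each entering integer
overtakes each leaving integer, so it is the larger of the two and belongs
to $L_\tau$. We attach labels to changes and to gaps.
\begin{itemize}
\item The change $(\tau,j)$ has label $(u,i)$, where $u$ is the largest
entering integer and $i=|\{t\in L^j_\tau:t\le u\}|$. Thus $1\le i\le j$.
\item A gap $g$ of $X$ has label $(g,i)$, where $i=|\{t\in X:t<g\}|$. Thus
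$1\le i<|X|$.
\end{itemize}

\begin{lemma}\label{lem:labels}
Distinct changes have distinct labels. A change of size less than $k$ never
has the same label as a gap of a set $L_\sigma$ of size $k$.
\end{lemma}

\begin{proof}
Let $d_u(\tau)\le\infty$ be the number of integers smaller than $u$ that
precede $u$ at time $\tau$. It is nonincreasing in $\tau$. Suppose that
$(\tau,j)$ has label $(u,i)$. The sets $L^j_{\tau^-}$ and $L^j_\tau$ have
the same $j-i$ elements above $u$. So $L^j_{\tau^-}$ has exactly $i$
elements below $u$, and
\[
   d_u(\tau^-)\ge i>d_u(\tau).
\]
Hence the label determines $\tau$.

Suppose that $(\tau,j')$ has the same label, with $j'>j$. Every
$v\in L^{j'}_{\tau^-}\setminus L^j_{\tau^-}$ is then larger than $u$. It
precedes $u$ at time $\tau^-$, and hence at time $\tau$. So $v$ enters
$L^j_\tau$, contrary to the choice of $u$.

Finally, suppose that $|L_\sigma|=k$ and that $(u,i)$ labels a gap of
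$L_\sigma$. Then $d_u(\sigma)\ge i$, so $\sigma<\tau$. The $k-i$ elements
of $L_\sigma$ above $u$ still precede $u$ at time $\tau$, so they lie in
$L^j_\tau$. Thus $k-i\le j-i$.
\end{proof}

\subsection{Sets with gaps}

\begin{lemma}\label{lem:gaps}
Let $X_1,\dots,X_m$ be distinct $k$-element subsets of $\Z$, each with a
gap, such that $X_a\setminus X_b<X_b\setminus X_a$ whenever $a<b$. Then
their gaps have at least $m$ distinct labels.
\end{lemma}

\begin{proof}
It suffices to find a label that belongs to only one of the sets, since we
can then delete that set and use induction. Suppose that there is none, so
that $m\ge2$.

For every $g$, the number of elements of $X_a$ below $g$ is nonincreasing
in $a$. Applying this to $g$ and $g+1$ shows that the sets with a given
label $(g,i)$ are consecutive. So each label of $X_a$ is shared with
$X_{a-1}$ or $X_{a+1}$. For $a<m$, put
\[
   t_a=\min(X_a\setminus X_{a+1}),\qquad u_a=\max(X_{a+1}\setminus X_a).
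\]
The sets $X_a$ and $X_{a+1}$ share no label $(g,i)$ with $t_a\le g\le u_a$,
since $X_a$ has strictly more elements below any common gap in that range.

We claim that $u_a>\max X_a$ for all $a<m$. Take the least $a$ for which
this fails. Then $u_a$ is a gap of $X_a$ whose label is not shared with
$X_{a+1}$. So $a\ge2$, and the label is shared with $X_{a-1}$. Minimality
gives $u_{a-1}=\max X_a>u_a$, and hence $u_a<t_{a-1}$. Now
$u_a\in X_{a+1}\setminus X_{a-1}$. Also
$t_{a-1}\in X_{a-1}\setminus X_{a+1}$, since $X_a$ and $X_{a+1}$ agree
above $u_a$. This contradicts the hypothesis and proves the claim.

Reversing both $\Z$ and the sequence gives $t_a<\min X_{a+1}$, so
$t_a=\min X_a$. Every gap of $X_1$ therefore lies between $t_1$ and $u_1$.
Its label is not shared, a contradiction.
\end{proof}

\subsection{Centered pairs}

\begin{proposition}\label{prop:centered}
Let $(S,\W)$ be centered, with $|S|=n$, and let $k\ge1$. Put
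$\ell=|\bigcup_{w\in\W}L(w)|$ and $r=|\bigcup_{w\in\W}R(w)|$. The number of
distinct shadows of size $k$ among the witnesses in $\W$ is
\textup{(i)} at most $k(\ell+r)$, and \textup{(ii)} at most $(2k-1)n$.
\end{proposition}

\begin{proof}
We count changes, labels, and subsets of $\Z$ up to translation by $n$. If
a sweep has only empty sets, we use only its prefix of size zero, and it
has no changes.

For each shadow of size $k$, choose a witness and one of its times $\tau$.
Put $a=|L_\tau|$ and $b=|R_\tau|$. The pair $(L^a,R^b)$ has different
values at $\tau-n$ and at $\tau$. Go back to the latest time
$\sigma\le\tau$ at which one of its two members changed, and charge the
shadow to that change. A shadow charged to the left change $(\sigma,a)$ is
the reduction modulo $n$ of $L^a_\sigma\cup R^{b}_\sigma$ for some $b$.
These reductions are nested, so at most one has size $k$. Thus each change,
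left or right, is charged at most once.

(i) Each charged left change has size at most $k$. Its label $(u,i)$ has
$i\le k$, and there are $\ell$ choices for $u$ modulo $n$. By
Lemma~\ref{lem:labels} there are at most $k\ell$ such changes, and likewise
at most $kr$ on the right.

(ii) Let $\alpha$ be the number of left changes of size less than $k$. Let
$\beta$ be the number of sets $L_\tau$ of size $k$ that have a gap, and let
$\delta$ be the number of labels of their gaps. Lemma~\ref{lem:labels}
gives $\alpha+\delta\le(k-1)n$. Apply Lemma~\ref{lem:gaps} to $N$
consecutive translates of each of the $\beta$ sets, listed by a time at
which each occurs. This gives $\beta N\le\delta(N+O(1))$ as $N\to\infty$.
Hence $\beta\le\delta$, and
\[
   \alpha+\beta\le(k-1)n .
\]
The same bound holds on the right.

A shadow with $a,b<k$ is charged to a change counted by $\alpha$ or by its
right analogue. A shadow with $a=k$ is the reduction of $L_\tau$. It is
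therefore counted by $\beta$, or it is one of at most $n$ cyclic intervals.
The case $b=k$ is symmetric and involves the same intervals. The total is
at most $2(k-1)n+n$.
\end{proof}

\subsection{When no point sees every target}

\begin{proposition}\label{prop:uncentered}
Let $n>3k$, and let $\W$ be a set of witnesses with distinct shadows of
size $k$. Let $m$ be the least size of the shadow of a point of $P$, and
assume $1\le m\le k$. Then
\[
   |\W|\le2(k-m)n+32mk^3 .
\]
\end{proposition}

\begin{proof}
Choose $o$ with a shadow $M$ of size $m$, and take $c$ from
Lemma~\ref{lem:center}. The pair $(S\setminus M,\W)$ is centered at
$(o,c)$, which orders $\W$ cyclically. Call $\gamma(o,\hat w)$ the
\emph{ray} of $w$. For $s\in M$, the \emph{entry point} $p_s(w)$ is the
first point of this ray that sees $s$, if there is one. A point is
\emph{low} if its shadow has size at most $k$.

\emph{Divide $\W$ into blocks.} The component $D_s$ of
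$P\setminus\vis(s)$ that contains $o$ is a cap. It is cut off by a single
chord $e_s$, a window of $\vis(s)$. The point $p_s(w)$ exists exactly when
$\hat w$ lies on the arc $\partial P\setminus D_s$. Geodesics from $o$ do
not cross, so $p_s(w)$ moves monotonically along $e_s$ as $\hat w$
traverses that arc. Record the following data for each $w$:
\begin{itemize}
\item for $s\in M$, the shadow of $p_s(w)$ if this point exists and is low,
and a blank otherwise;
\item for distinct $s,s'\in M$, whether $p_{s'}(w)$ exists and lies in
$D_s$.
\end{itemize}
When both entry points exist, the second item says whether $p_{s'}(w)$
comes strictly before $p_s(w)$.

Each target sees a connected part of $e_s$. Between the first and last low
entry points on $e_s$, a target therefore changes status at most once for
each of these two points that misses it. This makes at most $2k$ changes in
all. So each item of the first kind changes at most $2k+2$ times around
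$\W$. Each item of the second kind changes at most twice, since
$D_s\cap e_{s'}$ is connected. Hence $\W$ splits into
\[
   q\le m(2k+2)+2m(m-1)\le4mk
\]
blocks of consecutive witnesses with constant data.

\emph{Count within a block.} List $o=p_0$ and then the low entry points
$p_1,\dots,p_h$ in their order along a ray. The number $h\le m$ and the
shadows $M_i=\sh(p_i)$ are the same for all rays of the block. Put $w$ in
\emph{class $i$} if $i$ is the last index for which the point $p_i$ of its
ray lies on $\gamma(o,w)$.

Then $M_i\subseteq\sh(w)$. Indeed, let $p$ be the last entry point on
$\gamma(o,w)$, low or not, or let $p=o$ if there is none. Every target seen
by $w$ is seen from some point of $\gamma(o,p)$, and hence from $p$ by
convexity. So $\sh(p)\subseteq\sh(w)$. In particular $p$ is low, and
$p=p_i$.

Convexity also shows that a target in $\sh(w)\setminus M_i$ is seen from no
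later point of the ray. So $i$ is the last index for which that target lies
outside $M_i$. The sets $\sh(w)\setminus M_i$ that arise from different
classes are therefore disjoint.

The target set $S\setminus M_i$ and class $i$ form a pair centered at
$(p_i,c)$, with $p_i$ taken on any one ray of the block. Their shadows are
distinct and have size $k-|M_i|\le k-m$. If this size is zero, the class
has at most one member. Otherwise we apply
Proposition~\ref{prop:centered}(i). By disjointness, a block $\mathcal B$
satisfies
\begin{equation}\label{eq:block}
   |\mathcal B|\le m+1+(k-m)\bigl(\ell(\mathcal B)+r(\mathcal B)\bigr),
\end{equation}
where $\ell(\mathcal B)=|\bigcup_{w\in\mathcal B}L(w)|$ and
$r(\mathcal B)=|\bigcup_{w\in\mathcal B}R(w)|$.

\emph{Sum over the blocks.} Consider the left sweep of
$(S\setminus M,\W)$. The blocks are separated by $q$ cuts per period. Fix a
cut, and let $Z$ be the finite set of integers that occur on both sides of
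it. For $t\in Z$, choose sets $E_t\ni t$ before the cut and $F_t\ni t$
after it. For $t<u$ in $Z$, Proposition~\ref{prop:monotone} forces
$t\in E_u$ or $u\in F_t$. Hence $\binom{|Z|}2\le2(k-1)|Z|$, and
$|Z|\le4k$.

An integer that occurs in $j$ blocks belongs to $Z$ for at least $j-1$
cuts. The targets in $M$ contribute at most $m$ per block. Therefore
$\sum_{\mathcal B}\ell(\mathcal B)\le n+(4k+m)q$, and the same holds for
$r$. Summing~\eqref{eq:block} gives
\[
   |\W|\le2(k-m)n+q\bigl(m+1+2(k-m)(4k+m)\bigr)\le2(k-m)n+8k^2q .
\]
Since $q\le4mk$, the proposition follows.
\end{proof}

\section{The torus and seven targets}\label{sec:torus}

\subsection{Drawing the shadows of size two}

\begin{proposition}\label{prop:torus}
Let $(S,\W)$ be centered, with $n\ge3$. Join two targets if they are
cyclically consecutive or form the shadow of a witness in $\W$. The
resulting graph embeds in the torus.
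\end{proposition}

\begin{proof}
In the strip $\R\times[0,1]$, place a vertex at each integer point of the
top and bottom lines. The unit segments of these lines are edges. For each
shadow that consists of two nonconsecutive targets, choose one witness. At
each of its times $\tau$, draw one edge as follows.
\begin{itemize}
\item If $|L_\tau|=2$, join its elements on the top line by a \emph{top
arc}.
\item Otherwise, if $|R_\tau|=2$, join its elements on the bottom line by a
\emph{bottom arc}.
\item Otherwise $L_\tau=\{a\}$ and $R_\tau=\{b\}$. Join the top vertex $a$
to the bottom vertex $b$ by a straight \emph{rung}.
\end{itemize}
By Proposition~\ref{prop:monotone}, both ends of the rungs move weakly to
the right with time, so rungs do not cross. By~\eqref{eq:aba}, no two arcs
on the same line have alternating ends, and no rung ends strictly between
the ends of an arc on that line. Drawing the arcs close to their lines thus
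gives a periodic drawing without crossings. Take the quotient by
translation by $n$, and identify $(x,0)$ with $(x,1)$.
\end{proof}

\subsection{The seven-vertex torus}

An embedding of $K_7$ in the torus has at least $21-7=14$ faces by Euler's
formula, with equality only if all faces are disks. It has at most
$42/3=14$ faces by counting sides. So it is a triangulation. This is the
classical M\"obius torus, whose structure we recall in the next proof. A
\emph{cut} is the set of edges between a vertex set and its complement.

\begin{lemma}\label{lem:mobius}
Let $K_7$ be embedded in the torus, and let $G$ be a spanning subgraph that
has an even number of edges on every face. If the edge set of $G$ is not a
cut, then $G$ has a triangle or an isolated vertex.
\end{lemma}

\begin{proof}
All degrees are six, so making the faces equilateral gives a flat torus. It
is the quotient of the triangular tiling of the plane by a sublattice of
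index seven. We may therefore rename the vertices by the elements of $\Z_7$
so that the three edge directions have differences $\pm1,\pm2,\pm3$. Every
face has one edge of each difference.

For $d\in\{1,2,3\}$, let $G_d$ consist of the edges whose difference is not
$\pm d$. It has two edges on each face, so it is a cocycle modulo two. It
is not a cut, because it contains the triangle $\{0,2d,4d\}$. The symmetric
difference of any two of the $G_d$ is the third. They therefore represent
the three nonzero elements of the first cohomology group $\Z_2^2$ of the
torus. So $G$ is the symmetric difference of some $G_d$ and a cut.

Multiply the names by $d^{-1}$, and color the vertices by the sides of the
cut. Then two vertices of the same color are joined in $G$ exactly when
they are not consecutive in $\Z_7$. Two vertices of different colors are
joined exactly when they are consecutive.

Suppose that $G$ has no triangle, and consider the maximal runs of one
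color around $\Z_7$. A run $\{x\}$ would give the triangle
$\{x-1,x,x+1\}$. A run containing $x,\dots,x+4$ would give the triangle
$\{x,x+2,x+4\}$. So both colors occur, the number of runs is even, and each
run has length two, three, or four. There are thus exactly two runs, of
lengths three and four. The middle vertex of the shorter run is isolated
in~$G$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Choose one witness for each shadow of size $k$. Under~(a), also choose a
point $o$ that sees all targets. Apply Lemma~\ref{lem:generic}. Since
$k<n/3$, Lemma~\ref{lem:center} gives a point $c$ that sees all the
witnesses. Proposition~\ref{prop:centered}(ii) then gives the bound.

Under~(b), the case $k=1$ is trivial. Let $k=2$, and suppose that (a)
fails. By Helly's theorem, some three targets are not seen from a common
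point. Every shadow contains one of them, so $f_2\le3n$.

Under~(c), put the targets and witnesses in general position. We may assume
that (a) fails for the perturbed configuration, and that there is at least
one witness. Proposition~\ref{prop:uncentered} gives
\[
   f_k\le2(k-m)n+32mk^3\le(2k-m)n\le(2k-1)n .
\]

The configuration of Proposition~\ref{prop:lower} satisfies~(a), so its
lower bounds are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
The second assertion is Proposition~\ref{prop:lower} with $n=7$ and $k=2$.

For the first, suppose that all sets of one, two, or three of the seven
targets are shadows. Any three targets are seen by the witness of a
singleton, so Helly's theorem gives a point $o$ that sees all seven. Choose
one witness for each of these shadows, and apply Lemma~\ref{lem:generic} to
the witnesses, the targets, and $o$. Take $c$ from Lemma~\ref{lem:center},
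and let $\W$ consist of the chosen witnesses that see $c$. Then $(S,\W)$ is
centered, and $\W$ contains the witnesses of all singletons and pairs.

Proposition~\ref{prop:torus} now embeds $K_7$ in the torus. All faces are
triangles, both there and in the strip. Let $G$ be the spanning subgraph of
$K_7$ formed by the rungs. The boundary of a face switches between the two
lines of the strip an even number of times, so it has an even number of
rungs.

\begin{claim}\label{clm:isolated}
The graph $G$ has no isolated vertex.
\end{claim}

\begin{proof}
Let $v$ be a target. Since $\{v\}$ is a shadow, one of the sweeps contains
the set $\{v\}$, say the left sweep. Suppose that no rung ends at the top
vertex $v$. Each edge at that vertex then leads to another top vertex, to
the left or to the right, and both kinds occur. Some face therefore has top
vertices $a<v<b$ as its corners. Its third side is a top arc, so $\{a,b\}$
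is a set of the left sweep. This contradicts~\eqref{eq:aba}.
\end{proof}

\begin{claim}\label{clm:triple}
If a triple $X$ does not consist of three cyclically consecutive targets,
then its witness belongs to $\W$.
\end{claim}

\begin{proof}
For each target $t$, apply Lemma~\ref{lem:caps} to the geodesic from the
witness of $\{t\}$ to $t$. This gives a cap whose only target is $t$. The
cap avoids $c$, and so contains $\leg(t)$. Hence $\leg(t)$ avoids all other
targets and all geodesics between them. In particular, the legs of the
targets are pairwise disjoint.

Suppose that the witness of $X$ does not see $c$. Lemma~\ref{lem:caps}
gives a cap $B\ni c$ with $B\cap S\subseteq X$. By the choice of $c$, we
have $B\cap S=X$. Choose $t,v\in X$ and $u,y\notin X$ in the cyclic order
$t,u,v,y$. The paths $\gamma(t,v)$ and $\gamma(u,y)$, each extended by the
legs of its ends, must meet. By the previous paragraph, the two geodesics
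themselves meet. But one lies in $B$ and the other in $P\setminus B$.
\end{proof}

\begin{claim}\label{clm:triangle}
The graph $G$ has no triangle.
\end{claim}

\begin{proof}
Suppose that $X$ spans a triangle in $G$. Rungs do not join consecutive
targets, so the witness of $X$ is in $\W$ by Claim~\ref{clm:triple}. Let
$\tau$ be one of its times. One of $L_\tau,R_\tau$ has at least two
elements, say $L_\tau$. Let $a<b$ be two successive elements of $L_\tau$.

The pair $\{a,b\}$ modulo seven is drawn as a rung, so no edge joins the
top vertices $a$ and $b$. By~\eqref{eq:aba}, no rung ends at a top vertex
strictly between $a$ and $b$, and a top arc with one end there has its
other end at $a$ or $b$. So the top vertices $a$ and $b$ can be joined by a
curve that crosses no edge. They are then two corners of one triangular
face, and an edge joins them after all. This is a contradiction.
\end{proof}

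The graph $G$ has an edge, and it avoids the spanning cycle of consecutive
targets. Its edge set is therefore not a cut. Claims~\ref{clm:isolated}
and~\ref{clm:triangle} now contradict Lemma~\ref{lem:mobius}.
\end{proof}

Subsets of shattered sets are shattered, so Theorem~\ref{thm:seven} bounds
the visibility VC-dimension by six. Valtr's polygon~\cite{Val98}, which
shatters six targets, attains this bound.

\section{Conclusion}

For every $n$, the largest possible number of shadows of size two is
$\min\{\binom n2,3n\}$. This follows from Theorem~\ref{thm:count} for
$n\ge7$, and by deleting targets for smaller $n$. The transition occurs at
seven targets, and $K_7$ is the largest complete graph that the torus can
hold. For each fixed $k$, the largest number of shadows of size $k$ is
exactly $(2k-1)n$ once $n$ is large.

Two ranges remain open. For $k\ge3$ and $3k<n<32k^3$, our upper bound needs
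a point that sees every target. For $k\ge n/3$, the point $c$ of
Lemma~\ref{lem:center} may fail to see the witnesses. Neither difficulty
arises in a star-shaped polygon, where a point of the kernel serves as both
centers and the upper bound holds for all $k$. Does every set of $n$
targets in a simple polygon have at most $k^2n$ nonempty shadows of size at
most $k$, for every $k$?

\begin{thebibliography}{DKMW21}

\bibitem[AG86]{AG86}
N.~Alon and E.~Gy\H{o}ri.
The number of small semispaces of a finite set of points in the plane.
\emph{J. Combin. Theory Ser. A} 41, 1986.

\bibitem[AH26]{AH26}
D.~Aiger and S.~Har-Peled.
The VC-dimension of visibility in simple polygons is six.
arXiv:2611.31760, 2026.

\bibitem[BKM07]{BKM07}
B.~Ben-Moshe, M.~J. Katz, and J.~S.~B. Mitchell.
A constant-factor approximation algorithm for optimal 1.5D terrain
guarding. \emph{SIAM J. Comput.} 36, 2007.

\bibitem[DKMW21]{DKMW21}
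J.~Davies, T.~Krawczyk, R.~McCarty, and B.~Walczak.
Colouring polygon visibility graphs and their generalizations.
arXiv:2103.07803, 2021.

\bibitem[GK14]{GK14}
A.~Gilbers and R.~Klein.
A new upper bound for the VC-dimension of visibility regions.
\emph{Comput. Geom.} 47, 2014. arXiv:1206.5689.

\bibitem[GKW15]{GKW15}
M.~Gibson, E.~Krohn, and Q.~Wang.
The VC-dimension of visibility on the boundary of a simple polygon.
\emph{Proc. ISAAC}, 2015.

\bibitem[KM97]{KM97}
G.~Kalai and J.~Matou\v{s}ek.
Guarding galleries where every point sees a large area.
\emph{Israel J. Math.} 101, 1997.

\bibitem[KP19]{KP19}
B.~Keszegh and D.~P\'alv\"olgyi.
An abstract approach to polychromatic coloring: shallow hitting sets in
ABA-free hypergraphs and pseudohalfplanes.
\emph{J. Comput. Geom.} 10, 2019. arXiv:1410.0258.

\bibitem[LP84]{LP84}
D.~T. Lee and F.~P. Preparata.
Euclidean shortest paths in the presence of rectilinear barriers.
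\emph{Networks} 14, 1984.

\bibitem[MP07]{MP07}
E.~Magazanik and M.~A. Perles.
Relatively convex subsets of simply connected planar sets.
\emph{Israel J. Math.} 160:143--155, 2007.

\bibitem[PSR89]{PSR89}
R.~Pollack, M.~Sharir, and G.~Rote.
Computing the geodesic center of a simple polygon.
\emph{Discrete Comput. Geom.} 4, 1989.

\bibitem[Val98]{Val98}
P.~Valtr.
Guarding galleries where no point sees a small area.
\emph{Israel J. Math.} 104, 1998.

\end{thebibliography}

\appendix

\section{Proof of the general-position lemma}\label{app:generic}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
For each pair of listed points that do not see each other, mark a point of
their segment outside $P$. The finitely many marks have positive distance
from $P$. Shift the edges of $P$ outward by a sufficiently small amount.
This gives a simple polygon $P'$ that contains $P$ in its interior and
still excludes every mark.

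Each segment between listed points now either lies in the interior of $P'$
or meets its open exterior, according to whether its ends saw each other in
$P$. This includes segments of length zero. Both conditions persist under
small independent displacements of the listed points and the vertices of
$P'$, and so does the simplicity of $P'$. A generic such displacement makes
all these points distinct, with no three collinear.
\end{proof}

\end{document}
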